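\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmin}{\ell_{\min}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\InjRad}{InjRad}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of quantum ergodicity on large surfaces]{A short proof of quantum ergodicity on large hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantum ergodicity theorem of Le Masson and Sahlsten for compact hyperbolic surfaces converging to the plane in the sense of Benjamini and Schramm, including its quantitative form. We use no propagator, no geodesic flow and no ergodic or mixing theorem. The quantum variance in a narrow spectral window is bounded by a trace involving the pointwise square of a radial kernel. This square is again radial, so the Selberg transform diagonalises it, and one elementary integral, used twice, bounds its eigenvalues. The resulting estimate is explicit in the spectral gap and holds down to the bottom of the spectrum.
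\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $X=\Gamma\backslash\H$ be a compact connected hyperbolic surface. Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of its Laplacian, and $(\psi_j)$ any corresponding orthonormal basis of eigenfunctions. By the theorem of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Sni,Zel,CdV}, for continuous $a$ and most large $j$ the quantity $\langle\psi_j,a\,\psi_j\rangle$ is close to the mean value
\[
\langle a\rangle=\frac1{\Vol(X)}\int_X a\,d\mu .
\]
Le Masson and Sahlsten \cite{LMS} proved that the same happens at bounded energy when the surface becomes large, following results on regular graphs \cite{ALM,BLML}.

Their proof averages $P_t\,a\,P_t$ in time, where $P_t$ is a normalised average over discs of radius $t$. The kernel of this operator consists of integrals of $a$ over intersections of two discs. These are lifted to the unit tangent bundle and estimated with an ergodic theorem of Nevo \cite{Nev}. A separate study of an oscillatory integral shows that the time average does not lose the eigenfunctions. Nevo's theorem is also used in the extensions to more general observables \cite{AS} and to higher rank \cite{BMMP}. Hippi \cite{Hip} found a second proof, which also gives quantum mixing and was extended to Schr\"odinger operators in \cite{HLMSU}. There $P_t$ is the wave propagator, and Nevo's theorem is replaced by Ratner's exponential mixing of the geodesic flow \cite{Rat}.

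Our purpose is to show that none of this is needed: the theorem follows directly from the formulas for the Selberg transform and its inverse.

\subsection{Main results}
We write
\[
X_{<R}=\{z\in X:\InjRad_X(z)<R\},
\]
and denote by $N(X,I)$ the number of $j$ with $\lambda_j\in I$. The following is \cite[Theorem 1.1]{LMS}, where it is stated for $I\subset(1/4,\infty)$.

\begin{theorem}\label{t:seq}
Let $I\subset[0,\infty)$ be a compact interval of positive length with $\max I>1/4$. Let $(X_n)$ be compact connected hyperbolic surfaces, with eigenvalues $\lambda_j^{(n)}$ and orthonormal eigenbases $(\psi_j^{(n)})$. Suppose that
\begin{enumerate}
\item $\Vol((X_n)_{<R})/\Vol(X_n)\to0$ for every $R>0$ (Benjamini-Schramm convergence);
\item $\inf_n\InjRad(X_n)>0$;
\item $\inf_n\lambda_1^{(n)}>0$.
\end{enumerate}
Then $N(X_n,I)/\Vol(X_n)$ tends to a positive limit depending only on $I$, and for all measurable functions $a_n$ on $X_n$ with $\sup_n\|a_n\|_\infty<\infty$,
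\[
\frac1{N(X_n,I)}\sum_{j\,:\,\lambda_j^{(n)}\in I}\Big|\langle\psi_j^{(n)},a_n\,\psi_j^{(n)}\rangle-\langle a_n\rangle\Big|^2\longrightarrow0\qquad\text{as }n\to\infty.
\]
\end{theorem}

We deduce it from an estimate on a single surface. Throughout, $A\lesssim B$ means that $A\le CB$ for an absolute constant $C$, and we set
\[
\lmin=\InjRad(X),\qquad \beta=\min(\lambda_1,1/4).
\]

\begin{theorem}\label{t:quant}
Let $X$ be a compact connected hyperbolic surface. For all $\Lambda\ge1$, $R\ge1$ and $a\in L^\infty(X)$,
\begin{equation}\label{e:main}
\sum_{\lambda_j\le\Lambda}\big|\langle\psi_j,a\,\psi_j\rangle-\langle a\rangle\big|^2
\lesssim\Lambda^{3/2}\left(\frac{\|a\|_2^2}{\beta R}+\frac{e^{2R}}{\lmin}\Vol(X_{<R})\,\|a\|_\infty^2\right).
\end{equation}
If $1\le R\le\lmin$, the last term is absent and the estimate holds for all $a\in L^2(X)$.
\end{theorem}

This contains \cite[Theorem 1.2]{LMS}, with $R_I=1$ and $\varrho(\lambda_1)=\sqrt\beta$ in the notation used there. It also replaces the factor $e^{4R}$ of that theorem by $e^{2R}$, makes the dependence on the interval explicit, and includes the eigenvalues in $[0,1/4]$.

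\subsection{Further discussion}
The two works closest to our method concern other settings. On Schreier graphs, Bordenave, Letrouit and Sabri \cite[Lemma 2.2]{BLS} bound the variance in narrow windows by a trace of the form $\Tr(\bar a\,f_1(\Delta)\,a\,f_2(\Delta))$ with $f_1,f_2\ge0$, and they suggest adapting their approach to manifolds. Our first step is this inequality. They estimate the trace with resolvents and, for arbitrary observables, with strong convergence and the rapid decay property. Narrow windows appear earlier in Anantharaman's work on regular graphs \cite{Ana}.

For holomorphic forms of fixed weight, Qiu \cite[Section 5]{Qiu} expresses a Hilbert-Schmidt norm through the squared modulus of the Bergman kernel, and diagonalises its main term as a convolution operator. In that setting the main term is an obstruction to quantum ergodicity. We treat the square of our kernel in the same way. The separation of the points of small injectivity radius follows \cite{LMS}.

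What we add is Lemma \ref{l:square}. It shows that for a narrow window of Laplace eigenvalues the main term is small, assuming only a spectral gap, and it takes the place of all the dynamics in the earlier proofs. It also gives off-diagonal bounds of the kind obtained in \cite{Hip}; see \eqref{e:offdiag}.

\bigskip
\textit{Organisation of the paper.} Section \ref{s:prelim} collects the classical facts that we use, and Section \ref{s:strategy} explains the idea. In Section \ref{s:reduction} we reduce Theorem \ref{t:quant} to a trace bound and to the existence of suitable window functions. These are established in Sections \ref{s:trace} and \ref{s:windows}. In Section \ref{s:count} we count eigenvalues and deduce Theorem \ref{t:seq}.

\section{Elements of hyperbolic geometry and harmonic analysis}\label{s:prelim}

\subsection{Hyperbolic surfaces}
The group $\Gamma\subset\PSL(2,\R)$ is discrete, cocompact and torsion-free, so its non-trivial elements are hyperbolic. We write $d$ for the distance on $\H$ and $\mu$ for the area, given in polar coordinates by $\sinh r\,dr\,d\theta$. Functions on $X$ are identified with $\Gamma$-invariant functions on $\H$, and $\langle f_1,f_2\rangle=\int_X\overline{f_1}f_2\,d\mu$. The injectivity radius is $\InjRad_X(z)=\frac12\min_{\gamma\ne\mathrm{id}}d(z,\gamma z)$, and $\InjRad(X)$ is its minimum over $z$.

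We recall the Margulis lemma (see \cite[\S8.3]{Bea} or \cite[Chapter 4]{Bus}): there is an absolute constant $\eps\in(0,1]$ such that, for each $p\in\H$, the elements of $\Gamma$ moving $p$ by less than $\eps$ lie in one cyclic subgroup. It gives the following standard count.

\begin{lemma}\label{l:lattice}
Let $n_R(z,w)=\#\{\gamma\in\Gamma:d(z,\gamma w)<R\}$. Then $n_R(z,w)\le1$ if $z\notin X_{<R}$, and $n_R(z,w)\lesssim e^{2R}/\lmin$ if $z\in X_{<R}$.
\end{lemma}

\begin{proof}
If two distinct elements $\gamma,\gamma'$ are counted, then $d(\gamma^{-1}z,\gamma'^{-1}z)<2R$, so $z\in X_{<R}$. This proves the first claim.

The $m$-th power of a non-trivial element of $\Gamma$ moves every point by at least $2|m|\lmin$. By the Margulis lemma, at most $1+1/\lmin$ elements move a given point $p$ by less than $\eps$. If $p$ lies in both $B(\gamma w,\eps/2)$ and $B(\gamma'w,\eps/2)$, then $\gamma'\gamma^{-1}$ is such an element. Hence the discs $B(\gamma w,\eps/2)$ cover each point at most $1+1/\lmin$ times. Those with $d(z,\gamma w)<R$ lie in $B(z,R+1)$, so comparing areas gives $n_R(z,w)\lesssim(1+1/\lmin)e^R$. Finally, if $z\in X_{<R}$ then $\lmin<R$, so $1+1/\lmin\le e^R/\lmin$.
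\end{proof}

\subsection{Radial kernels and the Selberg transform}
The facts in this subsection are classical; see \cite[\S1.8]{Iwa} or \cite[Chapter 9]{Bus}. Write $\lambda_j=1/4+s_j^2$ with $s_j\in[0,\infty)\cup i[0,1/2]$, and $\widehat g(s)=\int_\R g(u)e^{isu}\,du$.

A \emph{radial kernel} is a compactly supported function $k:[0,\infty)\to\R$ such that $k(d(z,w))$ is smooth on $\H\times\H$. It defines an integral operator $A_k$ on $L^2(X)$ with the smooth, real, symmetric kernel
\[
K(z,w)=\sum_{\gamma\in\Gamma}k(d(z,\gamma w)).
\]
We have $A_k\psi_j=\cS k(s_j)\,\psi_j$, where the \emph{Selberg transform} $\cS k$ is given by
\begin{equation}\label{e:selberg}
\cS k(s)=\sqrt2\int_\R e^{isu}\int_{|u|}^\infty\frac{k(r)\sinh r}{\sqrt{\cosh r-\cosh u}}\,dr\,du .
\end{equation}

A \emph{test function} is a real even function $g\in C_c^\infty(\R)$. Its transform $\widehat g$ is even, and real on $\R\cup i\R$. If $g$ is supported in $[-R,R]$, then
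\begin{equation}\label{e:inverse}
k(r)=-\frac1{\sqrt2\,\pi}\int_r^\infty\frac{g'(u)}{\sqrt{\cosh u-\cosh r}}\,du
\end{equation}
is a radial kernel which vanishes for $r\ge R$ and satisfies
\begin{equation}\label{e:plancherel}
\cS k=\widehat g,\qquad k(0)=\frac1{4\pi}\int_\R\widehat g(s)\,s\tanh(\pi s)\,ds .
\end{equation}

\section{Strategy of the proof}\label{s:strategy}

Suppose for this outline that $\langle a\rangle=0$ and $R\le\lmin$.
\begin{enumerate}
\item We cut the spectrum into about $R$ windows of width $1/R$. For each of them we choose a radial kernel $k$, supported in $[0,R]$, such that $A_k$ is a non-negative operator of size about $1$ on the window. The contribution of the window to the variance is then at most a constant times
\[
\Tr(\bar a\,A_k\,a\,A_k)=\iint\overline{a(z)}\,K(z,w)^2\,a(w)\,d\mu(z)\,d\mu(w).
\]
\item The sum defining $K$ has at most one non-zero term, so this trace equals $\langle a,A_{k^2}\,a\rangle$.
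\item By \eqref{e:inverse} we have $k(r)^2\sinh r=O(R^{-2})$. By \eqref{e:selberg}, the operator $A_{k^2}$ then has norm $O(\beta^{-1}R^{-2})$ on functions of mean zero. Adding up the windows gives $O(\beta^{-1}R^{-1})\|a\|_2^2$.
\end{enumerate}

\section{Spectral windows and reduction of the proof of Theorem \ref{t:quant}}\label{s:reduction}

The main estimate holds for an arbitrary test function.

\begin{prop}\label{p:trace}
Let $g$ be a test function supported in $[-R,R]$, and let $h=\widehat g$. For $a\in L^\infty(X)$ with $\langle a\rangle=0$,
\[
\sum_{j,l}h(s_j)h(s_l)\,|\langle\psi_j,a\,\psi_l\rangle|^2\lesssim\|g'\|_\infty^2\left(\frac{\|a\|_2^2}{\beta}+\frac{R\,e^{2R}}{\lmin}\Vol(X_{<R})\,\|a\|_\infty^2\right).
\]
If $R\le\lmin$, the last term is absent and $a\in L^2(X)$ suffices.
\end{prop}

We apply it to the following functions.

\begin{prop}\label{p:windows}
For $R\ge1$ and $\tau\ge0$ there is a test function $g_\tau$ supported in $[-R,R]$ such that, with $h_\tau=\widehat{g_\tau}$,
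\begin{enumerate}
\item[(i)] $\|g_\tau'\|_\infty\lesssim(1+\tau)/R$;
\item[(ii)] $h_\tau\ge0$ on $\R\cup i\R$;
\item[(iii)] $h_\tau\ge1/4$ on $[\tau-1/R,\tau+1/R]$, and $h_0\ge1/4$ on $i\R$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:quant}]
Replacing $a$ by $a-\langle a\rangle$ does not increase $\|a\|_2$ and at most doubles $\|a\|_\infty$, so we may assume $\langle a\rangle=0$. Let $E$ denote the expression in parentheses in \eqref{e:main}, and let $\mathcal T$ be the set of multiples of $1/R$ in $[0,\sqrt\Lambda]$. It has at most $2R\sqrt\Lambda$ elements.

By (iii), for each $\lambda_j\le\Lambda$ there is $\tau\in\mathcal T$ with $h_\tau(s_j)\ge1/4$. By (ii), all the terms of the triple sum below are non-negative. Proposition \ref{p:trace} and (i) therefore give
\[
\sum_{\lambda_j\le\Lambda}|\langle\psi_j,a\,\psi_j\rangle|^2
\le16\sum_{\tau\in\mathcal T}\sum_{j,l}h_\tau(s_j)h_\tau(s_l)\,|\langle\psi_j,a\,\psi_l\rangle|^2
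\lesssim R\sqrt\Lambda\cdot\frac{\Lambda}{R^2}\cdot RE=\Lambda^{3/2}E.\qedhere
\]
\end{proof}

Taking instead $g=g_\tau+g_{\tau'}$, with $\tau,\tau'\in[0,\sqrt\Lambda]$, we obtain a bound for each pair of windows. For $\langle a\rangle=0$, and with sums over real $s_j$ and $s_l$, it reads
\begin{equation}\label{e:offdiag}
\sum_{|s_j-\tau|\le1/R}\ \sum_{|s_l-\tau'|\le1/R}|\langle\psi_j,a\,\psi_l\rangle|^2\lesssim\frac{\Lambda E}{R}.
\end{equation}

\section{Bounding the trace}\label{s:trace}

Fix $g$ as in Proposition \ref{p:trace}, put $G=\|g'\|_\infty$, and let $k$ be given by \eqref{e:inverse}. Then $k^2$ is also a radial kernel.

\begin{lemma}\label{l:square}
We have $k(r)^2\sinh r\le G^2/2$ for all $r>0$, and $|\cS(k^2)(s_j)|\lesssim G^2/\beta$ for all $j\ge1$.
\end{lemma}

\begin{proof}
For $x,v>0$,
\[
\cosh(x+v)-\cosh x=\cosh x\,(\cosh v-1)+\sinh x\sinh v\ge(e^v-1)\sinh x .
\]
Since $\int_0^\infty(e^v-1)^{-1/2}\,dv=\pi$, it follows that
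\begin{equation}\label{e:key}
\int_x^\infty\frac{dy}{\sqrt{\cosh y-\cosh x}}\le\frac{\pi}{\sqrt{\sinh x}} .
\end{equation}
Inserting \eqref{e:key} in \eqref{e:inverse} gives $|k(r)|\le G/\sqrt{2\sinh r}$, which is the first claim.

For $j\ge1$ we have $|\operatorname{Im}s_j|\le\sqrt{1/4-\beta}\le1/2-\beta$. We apply \eqref{e:selberg} to $k^2$, bound $k(r)^2\sinh r$ by $G^2/2$, and use \eqref{e:key} a second time:
\[
|\cS(k^2)(s_j)|\le2\pi G^2\int_0^\infty\frac{e^{(1/2-\beta)u}}{\sqrt{2\sinh u}}\,du
=2\pi G^2\int_0^\infty\frac{e^{-\beta u}}{\sqrt{1-e^{-2u}}}\,du .
\]
The last integrand is $O(u^{-1/2})$ on $(0,1]$ and $O(e^{-\beta u})$ on $[1,\infty)$, so the integral is $O(1/\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:trace}]
Let $K$ and $Q$ be the kernels on $X$ of $A_k$ and $A_{k^2}$:
\[
K(z,w)=\sum_{\gamma\in\Gamma}k(d(z,\gamma w)),\qquad Q(z,w)=\sum_{\gamma\in\Gamma}k(d(z,\gamma w))^2 .
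\]
For $a\in L^2(X)$, the functions $a(z)K(z,w)$ and $K(z,w)a(w)$ belong to $L^2(X\times X)$. Their coefficients in the orthonormal basis $\psi_j(z)\overline{\psi_l(w)}$ are $h(s_l)\langle\psi_j,a\,\psi_l\rangle$ and $h(s_j)\langle\psi_j,a\,\psi_l\rangle$ respectively. By Parseval's identity,
\begin{align*}
\sum_{j,l}h(s_j)h(s_l)\,|\langle\psi_j,a\,\psi_l\rangle|^2
&=\iint_{X\times X}\overline{a(z)}\,K(z,w)^2\,a(w)\,d\mu(z)\,d\mu(w)\\
&=\langle a,A_{k^2}\,a\rangle+\iint_{X\times X}\overline{a(z)}\,(K^2-Q)(z,w)\,a(w)\,d\mu(z)\,d\mu(w).
\end{align*}
Since $a$ is orthogonal to the constant function $\psi_0$, Lemma \ref{l:square} gives
\[
|\langle a,A_{k^2}\,a\rangle|\le\sum_{j\ge1}|\cS(k^2)(s_j)|\,|\langle\psi_j,a\rangle|^2\lesssim\frac{G^2}{\beta}\|a\|_2^2 .
\]

The sum defining $K(z,w)$ has at most $n_R(z,w)$ non-zero terms. By Lemma \ref{l:lattice}, we have $K^2=Q$ when $z\notin X_{<R}$. This finishes the proof if $R\le\lmin$, since $X_{<R}$ is then empty. For $z\in X_{<R}$, the Cauchy-Schwarz inequality gives $0\le K^2\le n_RQ$, and hence $|K^2-Q|\lesssim(e^{2R}/\lmin)\,Q$. Unfolding the sum over $\Gamma$ and using Lemma \ref{l:square} again,
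\[
\int_XQ(z,w)\,d\mu(w)=2\pi\int_0^Rk(r)^2\sinh r\,dr\le\pi RG^2 .
\]
The remaining double integral is thus $O\big(RG^2e^{2R}\lmin^{-1}\Vol(X_{<R})\|a\|_\infty^2\big)$, as required.
\end{proof}

\section{Construction of the spectral windows}\label{s:windows}

\begin{proof}[Proof of Proposition \ref{p:windows}]
Fix once and for all a test function $\chi\ge0$, supported in $[-1/2,1/2]$, with $\int\chi=1$ and $\widehat\chi\ge0$ on $\R$. The convolution square of a non-negative even bump of integral $1$ on $[-1/4,1/4]$ will do. Put
\[
f(u)=\frac2R\,\chi\Big(\frac uR\Big)\cos(\tau u),\qquad g_\tau=f*f,
\]
so that $g_\tau$ is a test function supported in $[-R,R]$ and $h_\tau=(\widehat f\,)^2$.

We have $\|g_\tau'\|_\infty\le\|f\|_1\|f'\|_\infty\le2\|f'\|_\infty\lesssim(1+\tau)/R$, which is (i). Since $\widehat f$ is real on $\R\cup i\R$, we get (ii). For real $s$ with $|s-\tau|\le1/R$,
\[
\widehat f(s)=\widehat\chi(R(s-\tau))+\widehat\chi(R(s+\tau))\ge\int\chi(u)\cos(R(s-\tau)u)\,du\ge\cos\tfrac12\ge\tfrac12 .
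\]
Finally, if $\tau=0$ and $\sigma\in\R$, then $\widehat f(i\sigma)=2\int\chi(u)\cosh(R\sigma u)\,du\ge2$. This proves (iii).
\end{proof}

\section{Asymptotic number of eigenvalues}\label{s:count}

It remains to pass from the volume to the number of eigenvalues. Let $\nu$ be the measure on $[0,\infty)$ defined by
\[
\nu(F)=\frac1{4\pi}\int_\R F(1/4+s^2)\,s\tanh(\pi s)\,ds .
\]
It has no atoms, and it has a positive density on $(1/4,\infty)$. The next lemma is well known \cite{DGW,ABB,LMS}. For completeness we include a proof, by the usual density argument (compare \cite{Sau}).

\begin{lemma}\label{l:count}
Under conditions (1) and (2) of Theorem \ref{t:seq}, we have $N(X_n,I)/\Vol(X_n)\to\nu(I)$ for every compact interval $I\subset[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\nu_n=\Vol(X_n)^{-1}\sum_j\delta_{\lambda_j^{(n)}}$. Let $\mathcal A$ be the set of functions on $[0,\infty)$ of the form $H(1/4+s^2)=\widehat g(s)$, where $g$ is a test function. For such an $H$, with $g$ supported in $[-R,R]$ and $k$ as in \eqref{e:inverse}, taking the trace of $A_k$ on $X_n$ gives
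\[
\nu_n(H)=\frac1{\Vol(X_n)}\int_{X_n}K(z,z)\,d\mu(z).
\]
By Lemma \ref{l:lattice}, we have $K(z,z)=k(0)$ outside $(X_n)_{<R}$, and by (2), $K(z,z)$ is bounded uniformly in $z$ and $n$. So (1) and \eqref{e:plancherel} give $\nu_n(H)\to k(0)=\nu(H)$.

The set $\mathcal A$ is a real subalgebra of $C_0([0,\infty))$, since test functions are stable under convolution. It separates points and vanishes nowhere, because the functions $u\mapsto\cos(su)$ are non-zero and distinct for distinct values of $s^2$. By the Stone-Weierstrass theorem, it is dense in $C_0([0,\infty))$.

Let $F\in C_c([0,\infty))$ be real. A finite sum of the functions of Proposition \ref{p:windows} gives a non-negative $H_0\in\mathcal A$ which is positive on the support of $F$. For $\eta>0$, choose $H\in\mathcal A$ uniformly within $\eta$ of $F/H_0$, extended by zero. Then $|F-HH_0|\le\eta H_0$ and $HH_0\in\mathcal A$, so
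\[
\limsup_{n\to\infty}|\nu_n(F)-\nu(F)|\le2\eta\,\nu(H_0).
\]
Hence $\nu_n\to\nu$ vaguely. As $\nu$ has no atoms, $\nu_n(I)\to\nu(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:seq}]
By Lemma \ref{l:count}, we have $N(X_n,I)/\Vol(X_n)\to\nu(I)>0$. Choose $\Lambda\ge1$ with $I\subset[0,\Lambda]$, and fix $R\ge1$. Apply Theorem \ref{t:quant} to $X_n$, divide by $\Vol(X_n)$, and use $\|a_n\|_2^2\le\|a_n\|_\infty^2\Vol(X_n)$. By (1) and (2), the contribution of the last term of \eqref{e:main} tends to $0$. With $\beta_0=\min(\inf_n\lambda_1^{(n)},1/4)$, which is positive by (3), we obtain
\[
\limsup_{n\to\infty}\frac1{N(X_n,I)}\sum_{j\,:\,\lambda_j^{(n)}\in I}\Big|\langle\psi_j^{(n)},a_n\,\psi_j^{(n)}\rangle-\langle a_n\rangle\Big|^2
\lesssim\frac{\Lambda^{3/2}\sup_n\|a_n\|_\infty^2}{\nu(I)\,\beta_0\,R}.
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\end{document}
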